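\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\tu}{\widetilde u}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Double ramification hierarchies of orbifold lines and scalar Miura transformations}
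\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute in closed form the Miura transformation between the double ramification and the Dubrovin--Zhang hierarchies of every orbifold projective line with non-negative Euler characteristic. In normal coordinates it is given by a single scalar operator, which for $\CP$ is the one found by Buryak and Rossi. We then prove a converse. Among indecomposable homogeneous semisimple cohomological field theories of conformal dimension one, these orbifold lines are, up to natural symmetries, the only ones with a scalar transformation. They are singled out already in genus one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Bur15} Buryak attached to any cohomological field theory (CohFT) an integrable system, the double ramification (DR) hierarchy, and conjectured that it is Miura equivalent to the Dubrovin--Zhang (DZ) hierarchy. An early confirmation was given by Buryak and Rossi \cite[Theorem 1.1]{BR16}. For the Gromov--Witten theory of $\CP$, they showed that the variables $u^\alpha$ of the DR hierarchy and $w^\alpha$ of the ancestor DZ hierarchy are related by
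\begin{equation}\label{BR}
u^\alpha=S(\eps\del_x)w^\alpha,\qquad S(z):=\frac{e^{z/2}-e^{-z/2}}{z}.
\end{equation}

The conjecture has since been proved, in the strong form of \cite{BDGR18}, by Blot, Lewa\'nski and Shadrin \cite{BLS24} for semisimple theories and by Blot, Sauvaget and Shadrin \cite{BSS25} in general. The general transformation is given genus by genus, through integrals of classes defined by sums over trees \cite{BS24}. Closed expressions like \eqref{BR} remain rare. They are known, for instance, for the Hodge class \cite{Bur15} and for $r$-spin classes with $r\le5$ \cite{BG16}. The elliptic curve is treated in \cite{Bur22}, and the relative projective line in \cite{Rel26}. The rank one theories with a constant DZ bracket are classified in \cite{BCMS26}.

In this paper we extend \eqref{BR} to orbifold lines and determine how far a formula of this kind can hold. For any CohFT with unit $e_1$, metric $\eta$ and DR Hamiltonians $\og_{\alpha,d}$, put
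\[
\tu^\alpha:=\eta^{\alpha\mu}\frac{\delta\og_{\mu,0}}{\delta u^1},\qquad \su:=\eta_{1\alpha}u^\alpha,\qquad \sw:=\eta_{1\alpha}w^\alpha .
\]
The $\tu^\alpha$ are the normal coordinates of the DR hierarchy \cite{BDGR18}.

Let $X$ be a projective line with $\ell\ge0$ orbifold points of orders $r_1,\dots,r_\ell\ge2$, and let $\chi_X=2-\sum(1-1/r_i)$. If $\chi_X>0$, set $\cZ:=1$. If $\chi_X=0$, set
\begin{equation}\label{Z}
\cZ:=\sum_{\lambda}q^{|\lambda|}\left(\frac{\dim\lambda}{|\lambda|!}\right)^2\prod_{i=1}^\ell f_{(r_i,\dots,r_i)}(\lambda)\,
\exp\Big(\sum_{\square\in\lambda}e^{c(\square)\eps\del_x}S(\eps\del_x)\su\Big).
\end{equation}
Here $\lambda$ runs over partitions whose size is divisible by all the $r_i$, and $c(\square)$ is the content of a box. The number $f_\mu(\lambda)$ is the eigenvalue of the conjugacy class $\mu$ in the irreducible representation $\lambda$.

\begin{theorem}\label{thm:formula}
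If $\chi_X\ge0$, the DR hierarchy of $X$ is related to its ancestor DZ hierarchy by the Miura transformation
\begin{equation}\label{formula}
w^\alpha=\Big(\frac1{S(\eps\del_x)}+\eps^2\,\del_x\circ\sum_{k\ge0}\frac{\del\log\cZ}{\del\su_k}\,\del_x^{k+1}\Big)\tu^\alpha,\qquad \su_k:=\del_x^k\su .
\end{equation}
In particular, $\tu^\alpha=S(\eps\del_x)w^\alpha$ whenever $\chi_X>0$.
\end{theorem}

For $X=\CP$, a dimension count gives $\tu^\alpha=u^\alpha$ (see \cite[Section 7.2]{BR16}), and we recover \eqref{BR}.

Call the DR/DZ transformation of a CohFT \emph{scalar} if it expresses $\su$ through $\sw$ and its derivatives alone. As explained in Section~\ref{sec:DRDZ}, one scalar operator then acts on all components, as in \eqref{BR} and \eqref{formula}. Our main result is the following converse. M\"obius transformations, which form the usual $SL_2$ symmetry of elliptic theories, are recalled in Section~\ref{sec:Mob}.

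\begin{theorem}\label{thm:converse}
For an indecomposable homogeneous semisimple CohFT of conformal dimension $1$, the following are equivalent.
\begin{enumerate}
\item[(a)] The DR/DZ transformation is scalar.
\item[(b)] The DR/DZ transformation is scalar modulo $\eps^4$.
\item[(c)] Its Frobenius manifold is the quantum cohomology of an orbifold line $X$ with $\chi_X\ge0$, up to analytic continuation, rescaling of the metric and, if $\chi_X=0$, a M\"obius transformation.
\end{enumerate}
\end{theorem}

For the Buryak--Rossi operator itself, no assumption on the conformal dimension is needed.

\begin{corollary}\label{cor}
For an indecomposable homogeneous semisimple CohFT, the relation $\su=S(\eps\del_x)\sw$ holds modulo $\eps^4$ if and only if the theory is the Gromov--Witten theory of an orbifold line with $\chi_X>0$, shifted to a semisimple point. In that case $\tu^\alpha=S(\eps\del_x)w^\alpha$ in all genera.
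\end{corollary}

Theorem~\ref{thm:formula} combines the strong DR/DZ equivalence, a degree argument and the Gromov--Witten/Hurwitz correspondence \cite{OP06}. Stationary invariants play a similar role in \cite{Bur22}. Most of the paper is devoted to Theorem~\ref{thm:converse}, which is a classification of Frobenius manifolds by their genus one potential $G$. The study of $G$ along caustics goes back to Hertling \cite{Her02} and Strachan \cite{Str03}, and $G$ was computed for extended affine Weyl groups and simple elliptic singularities in \cite{Str03,Str10}. Further special properties of the lines with $\chi_X>0$ appear in \cite{DLZ12,LW13}. These works go from the examples to their properties, and we go in the opposite direction. We do not classify non-homogeneous theories (see Remark~\ref{rem:limits}).

\section{The DR/DZ transformation}\label{sec:DRDZ}

This section fixes notation and states the form of the equivalence that we use. We follow the conventions of \cite[Section 2]{BR16} for differential polynomials and for the DR hierarchy.

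Let $F=\sum\eps^{2g}F_g(t^*_*)$ be the ancestor potential of a CohFT, and identify $\del_x$ with $\del/\del t^1_0$. The topological solution of the DZ hierarchy is $(w^{top})^\alpha=\eta^{\alpha\mu}\del_x\del F/\del t^\mu_0$.

\begin{theorem}[{\cite[Section 7]{BDGR18}, \cite{BS24,BLS24,BSS25}}]\label{thm:DRDZ}
There is a unique differential polynomial $P=\sum_{g\ge1}\eps^{2g}P_g(w,w_x,\dots)$, with $P_g$ of differential degree $2g-2$, such that $F^{red}:=F+P(w^{top})$ contains no monomial $\eps^{2g}t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}$ with $\sum d_i\le2g-2$. The Miura transformation
\begin{equation}\label{Miura}
\tu^\alpha=w^\alpha+\eta^{\alpha\mu}\del_x\frac{\del P}{\del t^\mu_0}
\end{equation}
maps the DZ hierarchy to the DR hierarchy written in normal coordinates.
\end{theorem}

We call \eqref{Miura} the DR/DZ transformation, and we ignore additive constants in $F$ and $P$. Since $\og_{1,0}=\frac12\int\eta_{\alpha\beta}u^\alpha u^\beta dx$, we have $\eta_{1\alpha}\tu^\alpha=\su$. Therefore
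\[
\su=\sw+\del_x^2P .
\]
So the transformation is scalar exactly when $P$ depends only on $\sw$ and its derivatives. In this case the identity $\eta^{\alpha\mu}\del\sw/\del t^\mu_0=\del_xw^\alpha$ turns \eqref{Miura} into
\[
\tu^\alpha=\Big(1+\del_x\circ\sum_k\frac{\del P}{\del\sw_k}\del_x^{k+1}\Big)w^\alpha .
\]
On the small phase space $t^*_{\ge1}=0$ the string equation gives $(w^{top})^\alpha=t^\alpha_0$. Hence
\begin{equation}\label{P1}
P_1=-G,\qquad G:=F_1|_{t^*_{\ge1}=0}.
\end{equation}

\section{Orbifold lines}

Here we prove Theorem~\ref{thm:formula}. Assume $\chi_X\ge0$. The orbifold cohomology of $X$ has a basis consisting of the unit, the point class $\omega$ and the twisted classes. Their degrees $q_\alpha$ are $0$, $1$ and $j/r_i$ with $0<j<r_i$. In this basis $\sw=w^\omega$.

\subsection{Degree argument}

\begin{lemma}\label{lem:degree}
For the theory of $X$, the differential polynomial $P$ depends only on $\sw$ and its derivatives, and it is independent of $q$ if $\chi_X>0$. The same holds for all shifts of the theory. If $\chi_X=0$, it also holds for the shifts of its images under the Givental action of $R_\theta(z)=1+\theta z\,\eta(e_1,\cdot)e_1$.
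\end{lemma}

\begin{proof}
Put $\deg t^\alpha_k=\deg w^\alpha_k=1-q_\alpha-k$, $\deg\eps=1$ and $\deg q=\chi_X$. By the dimension formula, $F$ is homogeneous of degree $2$. By uniqueness, so is $P$. A monomial $\eps^{2g}q^n\prod w^{\alpha_i}_{k_i}$ with $\sum k_i=2g-2$ has degree $2+n\chi_X+\sum(1-q_{\alpha_i})$. It can therefore occur only if all $\alpha_i=\omega$ and $n\chi_X=0$.

A shift along $\omega$ rescales $q$. A shift along $e_\alpha\ne\omega$ introduces a parameter of positive degree $1-q_\alpha$. The action of $R_\theta$ preserves homogeneity, with $\deg\theta=0$. The same argument applies in all these cases.
\end{proof}

\subsection{The stationary sector}

Set all times to zero except $t^1_0=x$ and the $t^\omega_k$. Let $f=\sum_kt^\omega_kx^{k+2}/(k+2)!$, and define
\[
Q[\su]:=\big(S(\eps\del_x)^{-1}-1\big)\del_x^{-2}\su+\eps^2\log\cZ[\su].
\]
The coefficient of $\eps^{2g}$ in $Q$ has differential degree $2g-2$.

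\begin{lemma}\label{lem:slice}
On this subspace $F=f+Q[\del_x^2f]$, where we set $q=0$ if $\chi_X>0$.
\end{lemma}

\begin{proof}
In degree zero only the correlators with one insertion of $\omega$ survive. They are integrals of $(-1)^g\lambda_g$. By \cite{FP00},
\[
1+\sum_{g\ge1}(-1)^gz^{2g}\int_{\oM_{g,1}}\lambda_g\psi_1^{2g-2}=S(z)^{-1}.
\]
Together with the string equation, this shows that the degree zero part of $F$ is $S(\eps\del_x)^{-1}f$.

Let $\chi_X=0$. The two-point genus zero invariants of positive degree vanish by the dimension formula and the string equation. So ancestors and descendants agree.

Degenerate $X$ into a smooth line, carrying all the insertions, and $\ell$ caps with one orbifold point each \cite{AF16}. Consider connected unmarked maps of genus $g$ and degree $n$ to the $i$-th cap, with $p$ relative points. Then $r_i$ divides $n$, and the virtual dimension is $2g-2+p+n/r_i$. It vanishes only for $g=0$, $p=1$, $n=r_i$, and then the invariant is $1/r_i$. These invariants cancel the gluing factors. Thus the stationary invariants of $X$ equal those of $\CP$ relative to the profiles $(r_i,\dots,r_i)$.

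By \cite{OP06}, the disconnected invariant of degree $n$ with insertions $\tau_{k_j}(\omega)$ is therefore
\[
\sum_{|\lambda|=n}\left(\frac{\dim\lambda}{n!}\right)^2\prod_if_{(r_i,\dots,r_i)}(\lambda)\prod_j\frac{\mathbf p_{k_j+1}(\lambda)}{(k_j+1)!},
\]
where
\[
\mathbf p_k(\lambda)-\mathbf p_k(\emptyset)=\sum_{\square\in\lambda}\big[(c(\square)+\tfrac12)^k-(c(\square)-\tfrac12)^k\big].
\]
The genus is given by $2g-2=\sum k_j$, and the constants $\mathbf p_k(\emptyset)$ produce the degree zero part. Finally,
\[
\sum_kt^\omega_k\eps^k\,\frac{(c+\frac12)^{k+1}-(c-\frac12)^{k+1}}{(k+1)!}=\big(e^{c\eps\del_x}S(\eps\del_x)\del_x^2f\big)\big|_{x=0}.
\]
This proves the lemma at $x=0$, and the string equation extends it to all $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

By Lemma~\ref{lem:degree} we may set $q=0$ if $\chi_X>0$. Invert the Miura transformation $\sw=\phi+\del_x^2Q[\phi]$, and put $P':=-Q[\phi(\sw)]$. Lemma~\ref{lem:slice} says that $F+P'=f$ on the stationary subspace. So $F^{red}=f+(P-P')(\sw^{top})$ there.

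Suppose that $\eps^{2g}(P-P')_g$ is the lowest nonzero term of $P-P'$. At $x=0$ we have $\sw^{top}_k=t^\omega_k+O(\eps^2)$. This term then produces monomials of $F^{red}$ with $\sum d_i=2g-2$, which is impossible. Hence $P=P'$, $\su=\phi$ and $P=-Q[\su]$.

Substituting this into \eqref{Miura} and using $\eta^{\alpha\mu}\del\su/\del t^\mu_0=\del_x\tu^\alpha$, we obtain \eqref{formula}. \qed

\section{Semisimple Frobenius manifolds}

We now restate Theorem~\ref{thm:converse} in terms of Frobenius manifolds. A homogeneous semisimple CohFT is determined by its Frobenius manifold \cite{Tel12}, whose potential converges \cite{Cot21}. The general facts below can be found in \cite{Dub96,Dub99}.

\subsection{Canonical coordinates}

Let $N$ be the rank and $d$ the conformal dimension. Let $Z\subset\C^N$ be the set of points with distinct coordinates, and $\tZ$ its universal cover. In canonical coordinates $z_i$, with $\del_i=\del/\del z_i$, the unit is $e=\sum\del_i$, the Euler field is $E=\sum z_i\del_i$, and $\eta=\sum h_i^2dz_i^2$. Near a point of $Z$, a Frobenius structure is the same as a collection of nonvanishing functions $h_i$ such that, for distinct $i,j,k$,
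\begin{equation}\label{DE}
\del_jh_i=\gamma_{ij}h_j,\quad\gamma_{ij}=\gamma_{ji},\quad\del_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\quad e(h_i)=0,\quad E(h_i)=-\tfrac d2h_i .
\end{equation}
Put $V_{ij}=(z_j-z_i)\gamma_{ij}$ and $V_{ii}=0$. Then $Vh=-\frac d2h$. The Taylor coefficients of a solution are regular functions of the initial data $(z,V,h)$.

The flat vector fields are $\sum(\psi_i/h_i)\del_i$, and the flat $1$-forms are $\sum h_i\psi_idz_i$, where $\del_j\psi_i=\gamma_{ij}\psi_j$ for $j\ne i$ and $e(\psi)=0$. In a flat frame, $V$ becomes the constant grading operator $\mu$, with eigenvalues $q_\alpha-d/2$.

By \eqref{DE}, the relation ``$i=j$ or $\gamma_{ij}\not\equiv0$'' is an equivalence relation. Its classes are the direct factors of the Frobenius manifold. So in an indecomposable structure no $\gamma_{ij}$ vanishes identically.

Let $t$ be a flat function with $dt=\eta(e,\cdot)$. Put $m_i=h_i^2$, and $a_{ij}=\del_j\log h_i$ for all $i,j$. Then
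\begin{equation}\label{Eg}
m_i=\del_it,\qquad a_{ij}m_i=a_{ji}m_j,\qquad a_{ij}a_{ji}=\gamma_{ij}^2\quad(i\ne j).
\end{equation}
Let $L_{jk}=\del_j\del_k-a_{jk}\del_j-a_{kj}\del_k$. For distinct $i,j,k$, equations \eqref{DE} give $L_{jk}h_i=0$, that is,
\begin{equation}\label{Ts}
\del_ka_{ij}=a_{jk}a_{kj}-(a_{ij}-a_{kj})(a_{ik}-a_{jk}).
\end{equation}
Define $\tau$ by $\del_i\log\tau=-\sum_{j\neq i}(z_i-z_j)\gamma_{ij}^2$. Then $e(\tau)=0$, $E(\log\tau)=\frac12\tr V^2$, and
\begin{equation}\label{tau}
\del_i\del_j\log\tau=-a_{ij}a_{ji}\qquad(i\ne j).
\end{equation}
By \cite{DZ98,Tel12}, the genus one potential is given, up to a constant, by
\begin{equation}\label{Gamma}
\Gamma:=-24\,G=12\log\tau+\sum_i\log h_i .
\end{equation}
In particular $e(\Gamma)=0$, and $E(\Gamma)=6\tr V^2-Nd/2$ is constant. By \eqref{P1}, condition (b) of Theorem~\ref{thm:converse} says that
\begin{equation}\label{S}
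d\Gamma=\xi\,dt\quad\text{for some function }\xi.
\end{equation}

\subsection{M\"obius transformations}\label{sec:Mob}

Let $d=1$. Then $\sum m_i=e(t)=0$, and $\chi:=E(t)=\sum z_im_i$ is a constant. A \emph{M\"obius transformation} is either a rescaling of the metric or, up to such a rescaling, a substitution
\[
\widehat t=-\frac1{t-t_*},\qquad\widehat h_i=\frac{h_i}{t-t_*},\qquad\widehat\tau=(t-t_*)\tau,\qquad\widehat\gamma_{ij}=\gamma_{ij}-\frac{h_ih_j}{t-t_*}
\]
with a constant $t_*$. Direct substitution shows that it preserves \eqref{Eg}--\eqref{S} and the invariance under $e$. It fixes the functions $\tau h_i$ and $h_i/h_j$, and
\begin{equation}\label{GammaMob}
\widehat\Gamma=\Gamma+(12-N)\log(t-t_*).
\end{equation}
If $\chi=0$, it also preserves homogeneity. On CohFTs it is then realized by the action of $R_\theta$ from Lemma~\ref{lem:degree}, see \cite{Bas18}.

\begin{theorem}\label{thm:class}
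Let $M$ be an indecomposable semisimple Frobenius structure with $d=1$ satisfying \eqref{S}. Then $M$ is as in Theorem~\ref{thm:converse}(c). If $\xi$ is constant, then $\xi\chi=\chi_X>0$.
\end{theorem}

Sections~\ref{sec:global}--\ref{sec:cusps} prove this by induction on $N$. Throughout, $M$ satisfies the hypotheses, and the theorem is assumed in smaller rank. Note that $N\ge2$, because $d=0$ in rank one.

\subsection{Periods}\label{sec:periods}

For any $d$, consider the compatible system
\begin{equation}\label{Fuchs}
(\lambda-\operatorname{diag}z)\,\del_\lambda I=-(V+\tfrac12)I,\qquad\del_jI_i=\gamma_{ij}I_j\ \ (j\ne i),\qquad(\del_\lambda+e)I=0 .
\end{equation}
Its solutions carry the constant symmetric form $(I,I')=\sum(\lambda-z_i)I_iI'_i$. The exponents at $\lambda=z_i$ are $-\frac12,0,\dots,0$. The local monodromy is the reflection $s_i$ in a solution $\alpha_i$ with $(\alpha_i,\alpha_i)=2$, whose $i$-th component behaves like $\sqrt2\,(\lambda-z_i)^{-1/2}$. Braids act on $(s_1,\dots,s_N)$ by Hurwitz moves.

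Let $\pi_i$ be the matrix of multiplication by $\del_i$ in a flat frame. For any constant $\kappa$, the matrices $\pi_i(\kappa-\mu)$ solve the Schlesinger equations with tau function $\tau$. For $\kappa=-\frac12$ they are the residues of \eqref{Fuchs}.

We use the theorem of Malgrange and Miwa \cite{Mal83,Miw81} (see also \cite{Mil17}). It states that $\tau$ extends holomorphically to $\tZ$, and that the residues extend meromorphically, with poles only on $\{\tau=0\}$. Taking $\kappa-\mu$ invertible, we see that the same holds for $\pi_i$, and hence for $m_i=\eta(\pi_ie,e)$.

\section{Algebraicity}\label{sec:global}

The goal of this section is to show that the ratios $h_i/h_j$ are algebraic functions with no zeros or poles on $\tZ$.

\subsection{Zeros and poles}

\begin{lemma}\label{lem:indec}
No M\"obius transform of $M$ is decomposable.
\end{lemma}

\begin{proof}
Suppose $\widehat\gamma_{ij}\equiv0$. Then $1/(t-t_*)=\gamma_{ij}/(h_ih_j)$ is $E$-invariant, so $\chi=0$. The transform is thus a Frobenius structure with $d=1$ and $\chi=0$. Its function $\xi=\del_i\Gamma/m_i$ depends only on the variables of the factor containing $i$, for every $i$. Hence $\xi$ is a constant common to all factors. By induction $\xi\chi$ is positive for each factor. Summing over the factors contradicts $\chi=0$.
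\end{proof}

\begin{lemma}\label{lem:poles}
The functions $\tau h_i$ are holomorphic and nowhere zero on $\tZ$, and $\tau t$ is holomorphic. Near any point of $\tZ$, some M\"obius transform of $M$ has all $h_i$ holomorphic and nonzero.
\end{lemma}

\begin{proof}
Let $D=\{f=0\}$ be a component of the divisor of $\tau$ or of some $m_i$, near a generic point. Let $J$ be the set of $i$ for which $f_i:=\del_if$ does not vanish on $D$. We may take $f$ independent of $z_k$ for $k\notin J$. As $D$ is invariant under $e$ and $E$, we have $\sum f_i=\sum z_if_i=0$ on $D$. So $|J|\ge3$.

Let $\nu_i$ and $\nu_0\ge0$ be the orders of $h_i$ and $\tau$ along $D$. By \eqref{tau}, $\nu_i\nu_j=\nu_0$ for distinct $i,j\in J$.

\emph{Case $\nu_0>0$.} The $\nu_i$ with $i\in J$ have a common value $\nu\neq0$. The double pole in \eqref{Ts} gives $-\nu=\nu^2$, so $\nu=-1$ and $\nu_0=1$. For $k\notin J$, the equation $L_{ij}h_k=0$ gives $\nu_k\in\{0,-1\}$. The identity $\del_im_k=\del_km_i$ excludes $-1$.

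\emph{Case $\nu_0=0$.} The $m_i$ are holomorphic and some of them vanish on $D$. So $\Gamma$ has a logarithmic singularity along $D$. By \eqref{S}, $m_j/m_i=\del_j\Gamma/\del_i\Gamma$. Hence the $\nu_i$ with $i\in J$ are equal, and therefore zero, while $\nu_k>0$ for $k\notin J$. Also $t$ equals a constant $t_*$ on $D$. The equation $L_{ij}h_k=0$ gives $\nu_k=1$. The M\"obius transform defined by $t_*$ then has $\nu_i=-1$ on $J$ and $\nu_k=0$ off $J$. In this case $J$ is a proper subset.

In both cases we have reached a transform with $\nu_i=-1$ on $J$ and $\nu_k=0$ off $J$. Let $k\notin J$, and suppose that $h_k$ depends on the variables in $J$. Write $\del_ih_k=f^rb_if_i$ for $i\in J$, where $r\ge0$ and the $b_i$ are holomorphic and do not all vanish on $D$. The leading term of $L_{ij}h_k=0$ gives $rb_i=-(b_i+b_j)$ on $D$ for all distinct $i,j\in J$. Since $|J|\ge3$, all $b_i$ vanish on $D$, a contradiction. So $\gamma_{ik}\equiv0$ for $i\in J$, contrary to Lemma~\ref{lem:indec}.

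Thus $J$ contains all indices and the second case does not occur. It follows that $\tau h_i$ is holomorphic and nowhere zero.

Put $\widetilde a_{ij}=\del_j\log(\tau h_i)$. Equation \eqref{tau} can be written as
\[
\del_i\del_j\tau-\widetilde a_{ij}\del_i\tau-\widetilde a_{ji}\del_j\tau+\widetilde a_{ij}\widetilde a_{ji}\tau=0 .
\]
This linear equation has holomorphic coefficients, and by M\"obius invariance $\tau t$ solves it too. Near $D$ we have $\tau t=\text{holomorphic}+\rho\,\tau\log\tau$ with a constant $\rho$. Substitution produces the pole $\rho\,\del_i\tau\,\del_j\tau/\tau$, so $\rho=0$.

Finally, $\tau\,\del_i(\tau t)-\tau t\,\del_i\tau=(\tau h_i)^2\ne0$. So $\tau$ and $\tau t$ have no common zero, which gives the last assertion.
\end{proof}

\subsection{An a priori bound}

Let $p$ denote the collection of differences $a_{ij}-a_{kj}=\del_j\log(h_i/h_k)$. It is M\"obius invariant and holomorphic on $\tZ$. The next proof uses the rescaling method of Zalcman \cite{Zal75}.

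\begin{lemma}\label{lem:bound}
Fix $z^\circ\in Z$. The values $p(z^\circ)$ are bounded uniformly over all germs at $z^\circ$ of rank $N$ that satisfy the hypotheses of Theorem~\ref{thm:class}.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Suppose that $p(z^\circ)$ is unbounded along a sequence of germs. Fix a ball $\mathbb B\Subset Z$ around $z^\circ$. For each germ, take a point maximizing $|p|\cdot\operatorname{dist}(\cdot,\del\mathbb B)$, and let $R$ be the value of $|p|$ there. Introduce coordinates $y$ centered at this point with $dy=R\,dz$. From now on all derivatives, including those in $a_{ij}$ and $p$, are taken with respect to $y$.

We pass to subsequences freely. The centers tend to some $z^*\in Z$. We have $|p|\le2$ on balls exhausting $\C^N$, and $|p(0)|=1$. By the theorems of Montel and Liouville, $p$ converges locally uniformly to a nonzero constant.

Thus each $\log(m_i/m_j)$ is asymptotically an affine function of $y$. Move the center to infinity in a generic direction, sufficiently slowly. Then each ratio $m_i/m_j$ tends locally uniformly to $0$, to $\infty$ or to a nonzero constant.

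Number the indices so that all $m_i/m_1$ are bounded, and let $J$ be the set of $i$ with $m_i/m_1\not\to0$. Put $b_{ij}=\lim(a_{ij}-a_{1j})$. The matrix $b$ is nonzero, and its rows indexed by $J$ vanish. The ratios $h_i/h_1$ are invariant under $e$ and $E$, so
\begin{equation}\label{Euler}
\sum_jb_{ij}=\sum_jz_j^*b_{ij}=0 .
\end{equation}

\emph{Step 2: after M\"obius transformations, $a\to b$.} We have $\chi/m_1=\sum z_jm_j/m_1$, and the right-hand side tends to a constant. If this constant is nonzero, then $a_{1j}\to0$ for all $j$, as required.

Otherwise the limits of $m_j/m_1$, $j\in J$, satisfy two linear relations, with coefficients $1$ and $z_j^*$. So $|J|\ge3$. Let $1,2\in J$. By Lemma~\ref{lem:poles} we can choose M\"obius transforms, regular at the center, in which $\theta:=a_{12}$ vanishes at $y=0$.

By \eqref{Eg}, any $a_{ij}$ with distinct $i,j\in J$ equals $\beta\theta+\beta'$. Here $\beta$ and $\beta'$ are holomorphic, $\beta$ tends to a nonzero constant, and $\beta'\to0$. Given any $k$, choose distinct $i,j\in J\setminus\{k\}$. Then $a_{ik}-a_{jk}\to0$, and \eqref{Ts} gives
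\[
\del_ka_{ij}=a_{kj}^2\,m_k/m_j+o(1).
\]
For $k\in J$ we have $a_{kj}=O(|\theta|)+o(1)$. For $k\notin J$ we have $a_{kj}=O(1+|\theta|)$ and $m_k/m_j\to0$. Hence $|d\theta|\le C|\theta|^2+o(1)$ on compact sets. Since $\theta(0)=0$, it follows that $\theta\to0$ locally uniformly. Then $a_{11}\to0$, and $a_{1k}=a_{k1}m_k/m_1\to0$ for $k\ne1$. So $a\to b$ in this case too.

\emph{Step 3: $b_{jk}b_{kj}=0$ for $j\ne k$.} By \eqref{tau} and \eqref{Gamma}, $\del_j\del_k\Gamma\to-12b_{jk}b_{kj}$ for $j\ne k$. Together with $e(\Gamma)=0$, this gives $\del_1\del_k\Gamma\to0$ for all $k$. Differentiating the identity $\del_j\Gamma=(m_j/m_1)\del_1\Gamma$, which is \eqref{S}, we get
\[
\del_j\del_k\Gamma=(m_j/m_1)\,\del_1\del_k\Gamma+2(a_{jk}-a_{1k})\,\del_j\Gamma .
\]
If $b_{jk}\ne0$, then $\del_j\Gamma$ converges locally uniformly to a constant. So $\del_j\del_k\Gamma\to0$, and $b_{kj}=0$.

\emph{Step 4: the contradiction.} Draw an arrow $i\to j$ when $i\ne j$ and $b_{ij}\ne0$. By Step 3 and \eqref{Eg}, such an arrow forces $m_i/m_j\to0$. So there are no oriented cycles. We can therefore find a nonzero row $i$ all of whose arrows end at zero rows. By \eqref{Euler} it has at least two arrows, say to $j$ and $k$. The limit of \eqref{Ts} is then $b_{ij}b_{ik}=0$, which is absurd.
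\end{proof}

\begin{proposition}\label{prop:alg}
The ratios $h_i/h_j$ are algebraic functions of $z$.
\end{proposition}

\begin{proof}
The initial data $(z,V,h)$ of the germs in Lemma~\ref{lem:bound} form a constructible set. So does its image under the map to $(z,p)$. The fibers of this image over $Z$ are bounded, hence finite. Thus $p$ is algebraic.

Partition the indices into classes, according to whether $m_i/m_j$ is algebraic, and suppose that there are at least two classes. The ratios have algebraic logarithmic derivatives. By a standard fact of differential algebra, a linear relation with algebraic coefficients among the $m_i$, or among the $1/m_i$, therefore splits into relations within the classes. In particular $\sum m_i=0$ shows that each class has at least two elements.

Put $\wp_{ij}=a_{ij}/m_j=\wp_{ji}$ for $i\neq j$. Consider the identity
\[
\frac{a_{ij}-a_{kj}}{m_j}+\frac{a_{jk}-a_{ik}}{m_k}+\frac{a_{ki}-a_{ji}}{m_i}=0 .
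\]
It shows that $\wp_{ik}=\wp_{jk}$ whenever the class of $k$ contains neither $i$ nor $j$. Hence $\wp_{ik}$ is one and the same function $\wp$ for all $i,k$ in different classes.

Given $j$, take $i\ne j$ in its class and $k$ outside it. Then \eqref{Ts} becomes $\del_j\wp=-m_j\wp^2$. So $\wp=0$ or $\wp=1/(t-t_*)$. In either case a M\"obius transform of $M$ is decomposable, contrary to Lemma~\ref{lem:indec}.
\end{proof}

\section{Collisions of canonical coordinates}

We next describe what happens when two canonical coordinates, say $z_1$ and $z_2$, collide. Put $\delta=z_1-z_2$ and $z_0=(z_1+z_2)/2$, so that $\del_{1,2}=\frac12\del_0\pm\del_\delta$.

We work on one branch, near a generic point of $\{\delta=0\}$. A \emph{unit} is a convergent series in a fractional power of $\delta$, with coefficients holomorphic in $z_0,z_3,\dots,z_N$ and with nonzero constant term. The indices $k,l$ are at least $3$.

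\subsection{Local exponents}

The following lemma holds for any $d$.

\begin{lemma}\label{lem:exp}
Suppose that $h_i=\delta^{\nu_i}\cdot\text{unit}$ for all $i$, and put $\sigma=1+\nu_1+\nu_2$. Then $\nu_k\in\{0,\sigma\}$, and
\[
\Gamma=\rho\log\delta+O(1),\qquad\rho=12\nu_1\nu_2+\sum_i\nu_i .
\]
If the $\nu_i$ are rational and $\rho=0$, then $\nu_1=\nu_2\in\{0,-\frac16\}$ and all $\nu_k=0$.
\end{lemma}

\begin{proof}
The indicial roots of $L_{12}$ are $0$ and $\sigma$. By \eqref{tau}, $\log\tau=\nu_1\nu_2\log\delta+O(1)$. This proves the first two assertions.

Let $\rho=0$, and compare orders in $\del_2m_1=\del_1m_2$. If $\nu_1\nu_2=0$, we find $\nu_1,\nu_2\ge0$. Then all exponents are non-negative, and so they vanish. Otherwise $\nu_1=\nu_2=:\nu$.

If some $\nu_k\neq0$, then $\nu_k=\sigma$, and $\del_1m_k=\del_km_1$ gives $2\sigma-1\ge2\nu$, that is, $\sigma\ge0$. But then $\rho\ge12\nu^2+4\nu+1>0$. So all $\nu_k=0$, and $12\nu^2+2\nu=0$.
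\end{proof}

Call a collision \emph{mild} if $\nu_1=\nu_2\in\{0,-\frac16\}$ and all $\nu_k=0$. Call it a \emph{cusp} if $\nu_1=\nu_2=-\frac12$ and all $\nu_k=0$.

\begin{lemma}\label{lem:dich}
Every collision of $M$ is either mild, or is a cusp for a M\"obius transform of $M$. If $\chi\ne0$, no transformation is needed. At a cusp $\Gamma=2\log\delta+O(1)$, and after rescaling the metric we have $t=2\log\delta+O(1)$ and $\xi\to1$.
\end{lemma}

\begin{proof}
For $N=2$ we have $m_1=-m_2=\mathrm{const}/\delta$, and the claim is clear. Let $N\ge3$.

We first arrange that $h_i=\delta^{\nu_i}\cdot\text{unit}$. If $\chi\neq0$, then $m_1=\chi/\sum z_j(m_j/m_1)$ is algebraic and there is nothing to do.

Let $\chi=0$. After exchanging $1$ and $2$, we may assume that $\varrho=m_1/m_2$ is bounded. The functions $1/h_1$ and $t/h_1$ span the solutions of the system
\[
\del_1^2\varphi=U\varphi,\qquad\del_j\varphi=\frac{m_j}{m_1}\del_1\varphi-\frac12\del_1\Big(\frac{m_j}{m_1}\Big)\varphi,
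\]
where
\[
U=a_{11}^2-\del_1a_{11}=\varrho\,(a_{12}a_{21}-\del_1a_{12})+\tfrac14(\del_1\log\varrho)^2-\tfrac12\del_1^2\log\varrho .
\]
By \eqref{Ts},
\[
\del_1a_{12}-a_{12}a_{21}=\del_1\del_2\log(h_1/h_3)-(a_{31}-a_{21})(a_{32}-a_{12}).
\]
So Proposition~\ref{prop:alg} shows that the system has algebraic coefficients and that $U=O(\delta^{-2})$. The singularity is therefore regular. An eigenvector of the local monodromy is a power of $\delta$ times a unit, and it equals $1/h_1$ for a suitable M\"obius transform. We pass to this transform.

The differences $\nu_i-\nu_j$ are rational, and $\nu_3\in\{0,1+\nu_1+\nu_2\}$. So all $\nu_i$ are rational. Hence
\[
t=c\log\delta+\sum_rt_r\delta^r
\]
with a constant $c$ and rational exponents $r$ bounded below. For $r\ne0$, the coefficient $t_r$ is translation invariant and homogeneous of degree $-r$. If it is nonzero, it therefore depends on some $z_k$.

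Suppose that, up to an additive constant, the leading term of $t$ is $t_r\delta^r$ with $r\ne0$. Then $\nu_1=\nu_2=(r-1)/2$, so $\sigma=r$. But some $\nu_k$ equals $r/2$, contradicting Lemma~\ref{lem:exp}. Thus $t=c\log\delta+t_0+o(1)$, where $c\ne0$ or $t_0$ is not constant.

If $c\neq0$, then $\nu_1=\nu_2=-\frac12$ and $\sigma=0$. This is a cusp, with $\rho=2$ and $\xi=\del_1\Gamma/m_1\to2/c$.

If $c=0$, then $t_0$ depends on some $z_k$, so $\xi=\del_k\Gamma/m_k$ is bounded. Hence $\del_1\Gamma=\xi m_1=o(1/\delta)$ and $\rho=0$. The collision is mild by Lemma~\ref{lem:exp}. Since every $t-t_*$ is a unit at a generic point, it is mild for $M$ itself.
\end{proof}

\subsection{Structures with only mild collisions}

\begin{proposition}\label{prop:mild}
Consider an indecomposable semisimple Frobenius structure, of any conformal dimension $d$, all of whose collisions on all branches are mild.
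\begin{enumerate}
\item The $\alpha_i$ form a basis of a positive definite root lattice, and $d\ne1$.
\item If the $h_i$ are holomorphic and nowhere zero on $\tZ$, then it is the Frobenius structure of a Coxeter group of type $A$, $D$ or $E$, up to rescaling of the metric.
\end{enumerate}
\end{proposition}

\begin{proof}
At a mild collision with exponent $\nu$, we have
\begin{equation}\label{mild}
\delta^2\gamma_{12}^2\to-\nu^2,\qquad\gamma_{ik}=\del_kh_i/h_k=O(\delta^\nu)\quad(i=1,2).
\end{equation}

(1) Put $\lambda=z_2+\delta y$ in \eqref{Fuchs}, and multiply the first two components of $I$ by $\delta^{1/2}$. By \eqref{mild}, the system converges as $\delta\to0$ to the sum of a trivial system and a system of rank two. The latter has poles at $y=0,1$, and the sum of its residues has eigenvalues $-\frac12\pm\nu$. Therefore
\[
N-4+(\alpha_1,\alpha_2)^2=\tr s_1s_2=N-2-2\cos2\pi\nu,
\]
so $(\alpha_1,\alpha_2)=0$ for $\nu=0$ and $(\alpha_1,\alpha_2)=\pm1$ for $\nu=-\frac16$.

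Hurwitz moves can make any two entries of a tuple adjacent, and adjacent entries can be made to collide. So in every tuple of the Hurwitz orbit, distinct entries have scalar product $0$ or $\pm1$.

Suppose that the Gram matrix is not positive definite, and take a minimal subfamily with this property. After Hurwitz moves it is $\alpha_1,\dots,\alpha_n$, with $n\ge3$. Regard these vectors as a basis of $\Z^n$, and put $Q(x)=(x,x)/2$. We use Ovsienko's argument for critical quadratic forms.

Choose $x\ne0$ in $\Z^n$ with $Q(x)\le0$ and $\sum|x_i|$ minimal. After changing signs, all $x_i>0$. The inequalities $Q(x-\alpha_i)\ge1$ give $(x,\alpha_i)\le Q(x)$. Summing, we get $2Q(x)\le Q(x)\sum x_i$. So $Q(x)=0$ and $x$ lies in the radical.

Modulo the radical, the $\alpha_i$ are thus $n$ roots of a finite root system of rank $n-1$. The product of their reflections has reflection length less than $n$. By Lewis and Reiner \cite[Corollary 1.4]{LR16}, a reflection factorization of non-minimal length in a finite real reflection group is Hurwitz equivalent to one with two equal factors. These have scalar product $\pm2$, a contradiction.

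So the Gram matrix is positive definite, and the $s_i$ generate a finite simply laced Weyl group. The monodromy $s_1\cdots s_N$ at infinity has finite order and no fixed vector. Hence $\mu$ is diagonalizable, with rational eigenvalues outside $\frac12+\Z$. In particular $d\ne1$.

(2) The stabilizer of $(s_1,\dots,s_N)$ in the braid group has finite index. Let $\mathcal M\to Z/S_N$ be the corresponding finite cover.

Continue a fundamental solution $Y$ of \eqref{Fuchs}, written in the flat frame, along a braid in the stabilizer, and call the result $Y'$. The matrix $Y'Y^{-1}$ is single-valued in $\lambda$. It is holomorphic at each $z_i$, because the exponents and monodromies agree, and it tends to $1$ at infinity. So $Y'=Y$. Hence the $\pi_i$ and the flat frame descend to $\mathcal M$.

The half-twist around a collision acts on the tuple with period $2$ if $\nu=0$, and with period $3$ if $\nu=-\frac16$. In both cases $\delta^{1+2\nu}$ is a local coordinate transverse to the boundary of $\mathcal M$.

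Let $\mathcal R$ be the ring of holomorphic functions on $\mathcal M$ that are bounded near generic boundary points. Symmetric functions of the branches of an element of $\mathcal R$ are entire. So a homogeneous element of negative degree vanishes, and one of degree zero is constant.

By \eqref{mild}, the equation for $\del_\delta\psi$ on flat sections has a simple pole whose residue is diagonalizable with eigenvalues $\pm\nu$ and $0$. The remainder is integrable. Hence $\psi_1,\psi_2=O(\delta^\nu)$, and then $\psi_k=O(1)$. It follows that flat functions, and the components $\psi_i/h_i$ of flat vector fields, are bounded near the boundary.

The components of the flat field of degree $q_\alpha$ are homogeneous of degree $q_\alpha$, so $q_\alpha\ge0$. By duality $q_\alpha\le d$. The function $t=\frac1{1-d}\sum z_im_i$ is a nonconstant element of $\mathcal R$ of degree $1-d$, so $d<1$. We may therefore choose homogeneous flat coordinates $v^\alpha\in\mathcal R$, of positive degrees $1-q_\alpha$.

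Their Jacobian with respect to $z$ is a constant times $\prod h_i=\delta^{2\nu}\cdot\text{unit}$. So they are local coordinates also at generic boundary points, and the derivations $\del/\del v^\alpha$ preserve $\mathcal R$. These derivations lower the degree. Thus every homogeneous element of $\mathcal R$ is a polynomial in $v$.

This applies to $U_{\alpha\beta}=\sum z_i\psi_{i\alpha}\psi_{i\beta}$, the entries of multiplication by $E$, which are bounded because $\delta^{1+2\nu}$ is. The structure constants satisfy
\[
\del U_{\alpha\beta}/\del v^\gamma=(1-d+q_\alpha+q_\beta)\,c_{\alpha\beta\gamma},
\]
and the factor in parentheses is positive. So the potential is a polynomial.

By Hertling's theorem \cite[Theorems 5.25 and 5.26]{Her02}, a generically semisimple polynomial Frobenius manifold with positive degrees is a product of Frobenius manifolds of Coxeter groups, with rescaled metrics. Ours is indecomposable, and its monodromy group is simply laced.
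\end{proof}

\section{Reconstruction from a cusp}\label{sec:cusps}

In this section we finish the classification. By Lemma~\ref{lem:dich} and Proposition~\ref{prop:mild}(1), $M$ has a cusp after a M\"obius transformation. We normalize the metric so that
\[
t=2\log\delta+t_0+o(1)
\]
there. The same transformation serves along the whole branch of $\{\delta=0\}$, because for $\chi=0$ it is singled out by the fixed point of the local monodromy of $t$.

\subsection{The limit at the cusp}

Put $h^0_k=\lim_{\delta\to0}h_k$, so that $(h_k^0)^2=\del_kt_0$.

\begin{lemma}\label{lem:cusp}
We have $\gamma_{1k},\gamma_{2k}=O(\delta^{1/2})$, and every $h_k^0$ depends on $z_0$. Moreover, $t_0$ determines $t$.
\end{lemma}

\begin{proof}
We have $a_{12}-a_{21}=\delta^{-1}(1+o(1))$ and $a_{12}+a_{21}=a_{12}\,\del_0t/m_2=O(1)$. Therefore
\[
L_{12}=-\del_\delta^2-\delta^{-1}(1+o(1))\del_\delta+\tfrac14\del_0^2+O(1)\del_0 ,
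\]
and $L_{12}$ multiplies a leading term $\delta^r$ by $-r^2\delta^{-2}$.

From $L_{12}h_k=0$ we get $h_k=h^0_k+O(\delta^2)$. So $\gamma_{ik}=\del_ih_k/h_i=O(\delta^{1/2})$ for $i=1,2$.

If $\del_0h_k^0=0$, then $h_k-h_k^0$ is killed by $L_{12}$ and vanishes at $\delta=0$. It is then zero, so $\gamma_{1k}\equiv0$, which is impossible.

Let $t$ and $t'$ be two solutions with the same $t_0$ that first differ at order $\delta^r$, $r>0$. The coefficients of their operators $L_{12}$ differ by $O(\delta^{r-1})$. So $L_{12}(h_k-h'_k)=o(\delta^{r-2})$, which gives $\del_k(t_r-t_r')=0$ for all $k$. As $t_r-t'_r$ is translation invariant and homogeneous of degree $-r$, it vanishes.
\end{proof}

Since $h_k^0=\lim\sqrt{2/\delta}\;h_k/h_1$, Lemma~\ref{lem:poles} and Proposition~\ref{prop:alg} show that $h^0_k$ is algebraic. It has no zeros or poles on any branch as long as $z_0,z_3,\dots,z_N$ stay distinct.

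Let $\gamma^0_{kl}$ be the limit of $\gamma_{kl}$. We have $\del_0\gamma_{kl}=\gamma_{k1}\gamma_{1l}+\gamma_{k2}\gamma_{2l}\to0$. So $\gamma^0$ depends only on $z_3,\dots,z_N$, is translation invariant and homogeneous of degree $-1$, and satisfies $\del_j\gamma^0_{kl}=\gamma^0_{kj}\gamma^0_{jl}$. Split $\{3,\dots,N\}$ into the indecomposable blocks $B$ of $\gamma^0$, with matrices $V_B$ and tau functions $\tau_B$.

The limit of \eqref{DE} says that $(h_k^0)_{k\in B}$ solves the system \eqref{Fuchs} for $B$, with $\lambda=z_0$. Since $\xi\to1$, the limit of \eqref{S} is
\begin{equation}\label{star}
(h_k^0)^2=\del_kt_B\quad(k\in B),\qquad t_B:=12\log\tau_B+\sum_{l\in B}\log h_l^0 .
\end{equation}
In particular, $t_0=\sum_Bt_B$ up to a constant.

\subsection{The blocks}

\begin{lemma}\label{lem:blocks}
Each block $B$ has the rotation coefficients of the Frobenius manifold of type $A_{r-1}$, where $r=|B|+1$. The solution $(h^0_k)_{k\in B}$ is, up to sign, a weight of the standard representation of $\mathfrak{sl}_r$. Moreover,
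\[
\Big(z_0\del_0+\sum_{k\in B}z_k\del_k\Big)t_B=\frac1r-1 .
\]
\end{lemma}

\begin{proof}
Put $n=|B|$. In this proof all indices lie in $B$, and we drop the superscript from $\gamma^0$.

\emph{Step 1: behavior at infinity.} On a branch near $z_0=\infty$, write $h_k^0=z_0^{\,p}(\psi_k+o(1))$. The exponent $p\in\Q$ does not depend on $k$, because $\del_lh^0_k=\gamma_{kl}h^0_l$. The $\psi_k$ are algebraic and have no zeros or poles. They define an indecomposable Frobenius structure of conformal dimension $d_B=1+2p$. Let $\Gamma_B$ be its function \eqref{Gamma}. By \eqref{star}, $\del_k\Gamma_B=\lim(h_k^0)^2$, so $p\le0$.

If $p<0$, then $\Gamma_B$ is constant. By Lemma~\ref{lem:exp} all collisions are mild, and by Proposition~\ref{prop:mild} the block is of type $ADE$. Writing $\mathsf h$ for the Coxeter number, we obtain from $E(\Gamma_B)=0$
\begin{equation}\label{var}
6\tr V_B^2=\frac{nd_B}2=\frac n2-\frac n{\mathsf h}.
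\end{equation}

If $p=0$, the structure satisfies \eqref{S} with $d_B=1$ and $\xi=1$. By induction it has $\chi\neq0$, and so it has a cusp.

\emph{Step 2: behavior at $z_0=z_k$.} By \eqref{Fuchs}, $h_k^0=A(z_0-z_k)^{-1/2}+O(1)$, and the other components are bounded. The coefficient $A$ is a constant, because $\del_lh^0_k$ is bounded for $l\ne k$. If $A=0$, the solution is holomorphic there.

Let $A\neq0$. We claim that no $h^0_l$ vanishes identically on $\{z_0=z_k\}$. If one does, then by $\del_jh_l^0=\gamma_{lj}h_j^0$ all components other than $h_k^0$ do. From $\del_kh^0_l=\gamma_{kl}h^0_k$ we then get
\[
h_l^0\sim-2A\gamma_{kl}(z_0-z_k)^{1/2}\qquad(l\neq k).
\]
The limits of the equations \eqref{star} with indices $l\ne k$, together with translation invariance, show that $\tau_B^{12}\prod_{l\ne k}\gamma_{kl}$ is a nonzero constant.

For a block of type $ADE$, homogeneity now gives $6\tr V_B^2=n-1$. This contradicts \eqref{var}, since $n\ge2$. For a block with a cusp, $\tau_B^{12}$ has order $\delta^3$ at the cusp. The product is $O(\delta^{-1})$ there by Lemma~\ref{lem:cusp}, so the constant would be zero. This proves the claim.

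Hence $t_B=-\frac12\log(z_0-z_k)+O(1)$, and \eqref{star} gives $A^2=\frac12$. In all cases, $(h^0,\alpha_k)=\sqrt2A\in\{0,\pm1\}$.

\emph{Step 3: the block is of type $ADE$.} Suppose that $p=0$ on all branches, and view $\prod_lh_l^0$ as an algebraic function of $z_0$. It has neither zeros nor poles at infinity. At $z_0=z_k$ it has a pole if $A\ne0$. If $A=0$, it has no zero there, since a zero would give the right-hand side of \eqref{star} a pole.

A function without zeros on a compact curve has no poles, so $A=0$ always. Then $h^0$ is holomorphic and bounded in $z_0$, hence independent of $z_0$. This contradicts Lemma~\ref{lem:cusp}. So $p<0$ on some branch, and $B$ is of type $ADE$.

\emph{Step 4: the weight.} By Step 2, $h^0$ lies in the weight lattice. By \eqref{star}, translation invariance and \eqref{var},
\[
(h^0,h^0)=\sum_k(z_0-z_k)\del_kt_B=-\Big(z_0\del_0+\sum_kz_k\del_k\Big)t_B=\frac n2-6\tr V_B^2=\frac n{\mathsf h}<1 .
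\]
In types $D$ and $E$, every nonzero weight has square at least $1$. In type $A_n$, the nonzero weights of square less than $1$ are the weights of the standard representation and their negatives. In that type $\mathsf h=n+1=r$.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $r_1,\dots,r_\ell$ be the numbers attached to the blocks by Lemma~\ref{lem:blocks}. Then
\[
\chi=E(t)=2-\sum_i(1-1/r_i).
\]

We check that $\chi\ge0$. Suppose $\chi\ne0$. Then $\xi=E(\Gamma)/\chi$ is constant, hence equal to $1$, and $t=\Gamma$ up to a constant. Since $t$ is meromorphic on $\tZ$ and $\Gamma$ has at most logarithmic singularities, $t$ is holomorphic. The form $dt$ is algebraic. By Lemma~\ref{lem:dich} its residues at collisions are non-negative, and they are positive at cusps. Restrict $dt$ to a branch over a generic line passing near the cusp. Its residues at infinity are positive multiples of $-\chi$. The residue theorem gives $\chi>0$.

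Next we show that the multiset $\{r_i\}$ determines $M$, up to the operations in (c). The germ of $t_B$ is determined by a polynomial $P_B(y)$ of degree $r$ with critical values $z_k$, $k\in B$, together with a root of $P_B(y)=z_0$. The space of such data for all blocks, with $z_0$ and all critical values distinct, is connected.

So any two structures with the same multiset can be continued along their cusps until they have the same $t_0$, up to a constant and a renumbering. By Lemma~\ref{lem:cusp} they then have the same $t$, and hence the same $h_i^2=\del_it$.

The multiset can be read off from the spectrum of $V$. Indeed, by Lemma~\ref{lem:cusp}, $V$ becomes block diagonal at the cusp. Its eigenvalues are therefore $\pm\frac12$ and $j/r_i-\frac12$ for $0<j<r_i$.

Now let $X$ be the orbifold line with orders $r_1,\dots,r_\ell$, so that $\chi_X=\chi\ge0$. Its quantum cohomology has rank $N$ and the same spectrum. It converges (see \cite{Ros10} for $\chi_X>0$ and \cite{SZ17} for $\chi_X=0$), and it is generically semisimple \cite{Ke19}. It is indecomposable, since every direct factor contributes an eigenvalue $-\frac12$ and this eigenvalue is simple. By Theorem~\ref{thm:formula} it satisfies \eqref{S}. All the above therefore applies to it and produces the same multiset. This identifies $M$ with the quantum cohomology of $X$.

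It remains to consider constant $\xi$. If $\chi_X>0$, then $\xi\chi=\chi_X$. If $\chi_X=0$, Theorem~\ref{thm:formula} gives
\[
\Gamma=t-24\log\cZ\big|_{\su=t,\ \eps=0}
\]
for $X$. Here $\cZ\ne1$, because it counts covers of $X$ and $X$ is a quotient of an elliptic curve. So $\xi$ is not constant, and $\xi\to1$ as $\operatorname{Re}t\to-\infty$. By \eqref{GammaMob}, a M\"obius transform with constant $\widehat\xi$ would give
\[
\xi=\frac{\widehat\xi}{(t-t_*)^2}-\frac{12-N}{t-t_*},
\]
which tends to $0$. Hence $\xi$ is never constant when $\chi_X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Clearly (a) implies (b). By Theorem~\ref{thm:class}, (b) implies (c).

By Lemma~\ref{lem:degree}, property (a) holds for all shifts of the theory of $X$ and, if $\chi_X=0$, of its M\"obius transforms. By Teleman's theorem \cite{Tel12}, the coefficients of $P$ are universal algebraic functions of $(z,V,h)$ and the flat frame. So (a) is preserved by analytic continuation. Rescaling the metric amounts to rescaling $\eps$. Hence (c) implies (a).
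\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{P1}, the relation modulo $\eps^4$ says that $d\Gamma=dt$. Since $E(\Gamma)$ is constant, so is $E(t)$, and therefore $d=1$. Theorem~\ref{thm:class} with $\xi=1$ shows that the Frobenius manifold is that of a line with $\chi_X>0$, with the standard metric.

The potential of such a line is an entire function of the flat coordinates \cite{Ros10}. So analytic continuation only moves the base point, and Teleman's theorem identifies the CohFT with a shift of the theory of $X$. The converse and the last assertion follow from Theorem~\ref{thm:formula} and Lemma~\ref{lem:degree}.
\end{proof}

\begin{rem}\label{rem:limits}
Homogeneity cannot be dropped from Corollary~\ref{cor}. For a line with at most two orbifold points, the proof of Lemma~\ref{lem:degree} applies to the equivariant theory, whose equivariant parameter has degree $1$. So $\tu^\alpha=S(\eps\del_x)w^\alpha$ holds there too. We do not know whether these theories and their degenerations exhaust the non-homogeneous semisimple examples.
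\end{rem}

\end{document}
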